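\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ex}{\mathbb E}

\begin{document}

\title{A Tight Approximation Algorithm for the Minimum-Cost 2-Spanner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A 2-spanner of a graph is a subgraph in which the ends of every omitted edge are joined by a path of two edges. It is $r$-fault-tolerant if they are joined by $r+1$ such paths. Given nonnegative edge costs, we look for a spanner of minimum cost. We give a deterministic polynomial-time algorithm with approximation ratio $\ln\Delta+9$ for $r=0$ and $\ln\Delta+17$ for arbitrary $r$, where $\Delta$ is the maximum degree. The graph may be directed or undirected. For every fixed $r$ and $\varepsilon>0$, ratio $(1-\varepsilon)\ln n$ is impossible on undirected $n$-node graphs with unit costs, unless P${}={}$NP. So the approximation threshold of the problem is $\ln n$. For unit costs and $m$ edges, the same algorithm also has ratio $O(\log(2+m/n))$, independently of $r$.
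\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ nodes, $m$ edges, maximum degree $\Delta$ and no isolated node. An edge set $F\subseteq E$ is a {\em 2-spanner} of $G$ if the ends of each edge of $E\setminus F$ are joined by a path of two edges of $F$. The {\em minimum 2-spanner} problem asks for a 2-spanner with the fewest edges or, if the edges have costs, with the least total cost.

Spanners were introduced by Peleg and Sch\"affer \cite{PS} and by Peleg and Ullman \cite{PU}. They allow a network to be replaced by a sparser one with similar distances, which is useful in synchronization and routing. Since the nodes of a network can fail, one also considers {\em $r$-fault-tolerant} spanners, which remain spanners after any set of at most $r$ nodes is deleted \cite{CLPR}. For 2-spanners, this holds exactly when the ends of each omitted edge are joined by at least $r+1$ paths of two edges \cite[Lemma 3.1]{DKft}.

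In 1994, Kortsarz and Peleg \cite{KP} obtained ratio $O(\log(m/n))$ for unit costs by repeatedly taking a densest star. Kortsarz \cite{Kortsarz} gave a logarithmic ratio for arbitrary costs, and proved that ratio $c\ln n$ is NP-hard for some constant $c>0$. These results fix the order of the best ratio. For set cover, the leading constant is known as well \cite{Feige,DS,Moshkovitz}, but for 2-spanners it has, to our knowledge, remained open. Both the greedy algorithm and the rounding algorithm of Dinitz and Krauthgamer \cite{DKdir} build a spanner out of stars. Each edge belongs to two stars and is charged in both, so on dense graphs their analyses give no leading term below $2\ln n$.

Less is known with faults. Dinitz and Krauthgamer \cite{DKft} gave randomized algorithms with ratio $O(\log n)$ for arbitrary costs and $O(\log\Delta)$ for unit costs, both independent of $r$. This leaves open whether one can match the fault-free ratios, which are $O(\log\Delta)$ for arbitrary costs \cite{CD} and $O(\log(m/n))$ for unit costs.

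This paper settles these questions with one deterministic algorithm. Its ratio is $\ln\Delta+9$ without faults and $\ln\Delta+17$ for any number of faults. For unit costs, its ratio is also at most $2\ln(1+2m/n)+16$ (Theorem \ref{thm:main}). The bounds in terms of $\Delta$ extend to the directed and client-server versions. The leading constant $1$ is optimal unless P${}={}$NP, already for undirected graphs with unit costs (Theorem \ref{thm:hard}).

\section{Preliminaries}

We work with the client-server version of Elkin and Peleg \cite{EP}, in which the pairs to be joined need not be the available edges.

Let $G=(V,E)$ be a simple graph or a simple digraph (opposite arcs are allowed). We call arcs edges too, and $e=uv$ means that $e$ has ends $u$ and $v$, in either direction. A {\em demand} is a pair $d=(u,w)$ of distinct nodes, ordered if $G$ is directed and unordered otherwise. A {\em route} of $d$ is a path $u,v,w$ in $G$, directed if $G$ is, and $v$ is its {\em center}. We identify a route with its set of two edges. Let $\cP_d$ be the set of routes of $d$, and let $e_d$ be the edge from $u$ to $w$, if there is one.

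\begin{definition}[the minimum-cost $r$-fault-tolerant 2-spanner problem]
{\rm The input consists of $G$, rational costs $c_e\geq 0$ on the edges, a nonempty set $D$ of demands, and an integer $r$ with $0\leq r\leq n$. An edge set $F$ {\em satisfies} a demand $d$ if it contains $e_d$ or at least $r+1$ routes of $d$. It is {\em feasible} if it satisfies all demands. The task is to find a feasible $F$ minimizing $c(F)=\sum_{e\in F}c_e$.}
\end{definition}

We assume that $E$ is feasible and denote the optimal cost by $\opt$. From now on, $\Delta$ is the largest number of demands with a common end. The problem of the introduction is the case $D=E$, where $\Delta$ is the maximum degree (in-degree plus out-degree in a digraph). We write $a^+=\max\{a,0\}$. Since $G$ is simple, routes have the following two properties.

\smallskip
(R1) Distinct routes of one demand have distinct centers and share no edge.

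(R2) Two given edges form a route of at most one demand.
\smallskip

The next lemma is proved by a standard argument with exponential clocks; compare \cite{CCPV}.

\begin{lemma}\label{lem:clock}
Let $g_1,\ldots,g_N\in[0,1]$ sum to a positive integer $k$, and let $t\geq 0$. If $A_1,\ldots,A_N$ are independent events with $\Pr[A_i]\geq 1-\exp(-tg_i)$, then fewer than $k$ of them occur with probability at most $k\exp(-t)$.
\end{lemma}
\begin{proof}
By monotonicity, we may assume $\Pr[A_i]=1-\exp(-tg_i)$. Take independent exponential clocks with rates $g_i$, and view $A_i$ as the event that clock $i$ has rung by time $t$. Let $R(t)$ be the number of clocks that have rung by time $t$, and let $Y(t)=(k-R(t))^+$. If $Y(t)=j>0$, the clocks that have rung have total rate at most $k-j$, so the others have total rate at least $j$. Hence $\frac{d}{dt}\Ex[Y(t)]\leq-\Ex[Y(t)]$. As $Y(0)=k$, we get $\Pr[Y(t)\geq1]\leq\Ex[Y(t)]\leq k\exp(-t)$.
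\end{proof}

For the lower bound we use the following result, which builds on Feige \cite{Feige}. It is stated in \cite{DS,Moshkovitz} in terms of the size of the instance, which is at least the number $N$ below.

\begin{lemma}[Dinur and Steurer \cite{DS}, Moshkovitz \cite{Moshkovitz}]\label{lem:sc}
Let $\varepsilon>0$. Unless {\rm P${}={}$NP}, no polynomial-time algorithm approximates unweighted set cover within $(1-\varepsilon)\ln N$ for all large $N$, where $N$ is the number of elements plus the number of sets.
\end{lemma}

\section{Main Results}

We describe the algorithm in terms of random thresholds, show how to choose them deterministically, and then prove the upper and lower bounds.

\subsection{Algorithm}

The algorithm solves two linear programs. The first deals with demands that need many routes. The second plans about $\ln\Delta$ rounds of random purchases.

\medskip
{\bf The first program.} For $r\geq 1$, consider the following compact variant of the knapsack-cover relaxation of \cite{DKft}, in which $x_{e_d}$ is read as $0$ if $e_d$ does not exist:
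\begin{equation}\label{lp1}
\begin{array}{lll}
\min & \sum_{e\in E}c_ex_e\\[2pt]
\mbox{s.t.} & x_{e_d}+\phi_d\geq 1, & d\in D,\\[2pt]
& \sum_{P\in\cP_d}f_P\geq (r+1)\phi_d, & d\in D,\\[2pt]
& f_P\leq\phi_d,\quad f_P\leq x_e, & d\in D,\ P\in\cP_d,\ e\in P,\\[2pt]
& 0\leq x_e,\phi_d,f_P\leq 1.
\end{array}
\end{equation}
Every feasible edge set gives an integral solution of the same cost, so the optimal value is at most $\opt$. Fix an optimal solution and let $F_0=\{e: x_e\geq 1/4\}$. Let $D'$ be the set of demands not satisfied by $F_0$. For $d\in D'$, let $W_d$ be the set of routes of $d$ contained in $F_0$, and put
$$
k_d=r+1-|W_d|\geq 1.
$$
Each node $v$ receives a threshold $\theta_v\in[0,1)$. Let $F_1$ consist of the edges $e\notin F_0$ that have an end $v$ with $\theta_v<4x_e$. A demand $d\in D'$ is {\em settled} if at least $k_d$ routes $P\in\cP_d\setminus W_d$ have a center $v$ with $\theta_v<4f_P$. Such routes lie in $F_0\cup F_1$, so $F_0\cup F_1$ satisfies every settled demand.

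For $r=0$ we skip this step. We put $F_0=F_1=\emptyset$, $D'=D$, $W_d=\emptyset$ and $k_d=1$, and no demand is settled.

The set $\cQ_d$ of {\em options} of a demand $d\in D'$ consists of the routes in $\cP_d\setminus W_d$ and, if $e_d$ exists, of $k_d$ distinct copies of $\{e_d\}$. Any $k_d$ distinct options, together with $F_0$, satisfy $d$. Conversely, every feasible edge set contains $k_d$ distinct options of $d$. Let $p_d$ be the sum of the costs of the $k_d$ cheapest options of $d$.

\medskip
{\bf The second program.} Let
$$
L=\lceil\ln\Delta\rceil+2,
$$
and call $0,1,\ldots,L-1$ the {\em rounds}. Edges are bought in {\em trials}. A trial $o$ may buy edges from a set $E_o$, and there are three kinds of trials.
\begin{itemize}
\item For each node $v$ and round $t$, there is a {\em star trial} $(v,t)$. Its set $E_o$ consists of the edges incident with $v$.
\item For each edge $e=uv$ and each pair of rounds $t_u,t_v$, there is an {\em edge trial} with $E_o=\{e\}$. We call $t_u$ and $t_v$ its {\em stamps} at $u$ and $v$.
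\item For each one-edge option $Q$ and round $t$, there is a {\em private trial} $(Q,t)$ with $E_o=\emptyset$.
\end{itemize}
For an option $Q$ and a round $t$, we define a set $T(Q,t)$ of trials. If $Q$ is a route with center $v$, it consists of the star trial $(v,t)$ and of all edge trials of the two edges of $Q$ whose stamp at $v$ is $t$. If $Q$ has one edge, it consists of the private trial $(Q,t)$. Note that one edge trial serves routes centered at both ends of its edge, possibly in different rounds. By (R1),
\begin{equation}\label{eq:disjoint}
\mbox{for fixed $d$, the sets $T(Q,t)$, $Q\in\cQ_d$, $0\leq t<L$, are pairwise disjoint.}
\end{equation}

For $0\leq t\leq L$, choose a rational $\gamma_t$ with $\exp(-t)\leq\gamma_t\leq1.01\exp(-t)$. The program has variables $y_{o,e}$ for $e\in E_o$, variables $g_Q$ for the options, and variables $z_{o,Q}$ for $o\in\bigcup_tT(Q,t)$, all in $[0,1]$. We set $y_{o,e}=0$ for $e\notin E_o$. Define
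\begin{align*}
\Psi_1&=\sum_o\sum_{e\in E_o}c_ey_{o,e},\\
\Psi_2&=\sum_{d\in D'}\frac1{k_d}\Bigg(\gamma_Lp_d+\sum_{t=0}^{L-1}\gamma_t\sum_{Q\in\cQ_d}\ \sum_{o\in T(Q,t)}\ \sum_{e\in Q}c_e(z_{o,Q}-y_{o,e})^+\Bigg).
\end{align*}
The program is
\begin{equation}\label{lp2}
\begin{array}{lll}
\min & \Psi_1+\Psi_2\\[2pt]
\mbox{s.t.} & \sum_{Q\in\cQ_d}g_Q=k_d, & d\in D',\\[2pt]
& \sum_{o\in T(Q,t)}z_{o,Q}=g_Q, & d\in D',\ Q\in\cQ_d,\ 0\leq t<L.
\end{array}
\end{equation}
It is feasible because $|\cQ_d|\geq k_d$ and every $T(Q,t)$ is nonempty. With one extra variable for each positive part, it becomes a linear program of polynomial size. Fix an optimal solution, and let $\Psi^*$ be its value.

Each trial $o$ receives a threshold $\theta_o\in[0,1)$. Trial $o$ {\em buys} edge $e$ if $\theta_o<y_{o,e}$. A trial $o\in T(Q,t)$ {\em offers $Q$ in round $t$} if $\theta_o<z_{o,Q}$. For $0\leq t\leq L$, a demand $d\in D'$ is {\em active at time $t$} if it is not settled and fewer than $k_d$ distinct options of $d$ are offered in the rounds before $t$.

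Algorithm \ref{alg:main} is the main algorithm. It calls Algorithm \ref{alg:round}, which turns a choice of thresholds into an edge set $F$. The sum of all payments made in Algorithm \ref{alg:round} is called its {\em bill}. An edge may be paid for several times, and the bill is at least $c(F)$.

\begin{algorithm}[ht]
\caption{}\label{alg:main}
Input: An instance $(G,c,D,r)$.

Output: A feasible edge set.
\begin{algorithmic}[1]
\State If $r\geq1$, solve \eqref{lp1}.
\State Compute $F_0$, $D'$, the numbers $k_d$ and the options, and solve \eqref{lp2}.
\State Choose all thresholds $\theta_v$ and $\theta_o$ as in Lemma \ref{lem:derand}.
\State Output the edge set computed by Algorithm \ref{alg:round}.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{}\label{alg:round}
Input: The solutions of the linear programs, and all thresholds.

Output: An edge set $F$.
\begin{algorithmic}[1]
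\State $F\leftarrow F_0\cup F_1$; pay $c(F)$.\label{ln:first}
\State For each trial, add the edges that it buys to $F$ and pay for them.\label{ln:buy}
\For{$t=0,\ldots,L-1$ and each demand $d$ active at time $t$}
  \For{each $Q\in\cQ_d$ and each $o\in T(Q,t)$ that offers $Q$}
    \State Add the edges of $Q$ not bought by $o$ to $F$ and pay for them.\label{ln:complete}
  \EndFor
\EndFor
\State For each $d$ active at time $L$, add its $k_d$ cheapest options to $F$ and pay $p_d$.\label{ln:last}
\State Output $F$.
\end{algorithmic}
\end{algorithm}

\subsection{Choosing the Thresholds}

In this subsection, probabilities refer to thresholds that are independent and uniform on $[0,1)$. Put $\beta=0$ if $r=0$, and $\beta=8$ if $r\geq1$. The first lemma follows the analysis in \cite{DKft}, with a constant scaling factor in place of a logarithmic one.

\begin{lemma}\label{lem:first}
We have $\Ex[c(F_0\cup F_1)]\leq\beta\cdot\opt$. Each $d\in D'$ fails to be settled with probability at most $1/k_d^2$.
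\end{lemma}
\begin{proof}
Both statements are trivial for $r=0$, so let $r\geq1$. Every edge $e$ lies in $F_0\cup F_1$ with probability at most $8x_e$, which gives the first statement.

Let $d\in D'$ and $k=k_d$. Since $F_0$ does not satisfy $d$, we have $x_{e_d}<1/4$, and so $\phi_d>3/4$. Using $f_P\leq\phi_d$ for $P\in W_d$, we obtain
$$
\sum_{P\in\cP_d\setminus W_d}4f_P\geq4k\phi_d\geq3k.
$$
Each route $P\in\cP_d\setminus W_d$ has an edge outside $F_0$, so $4f_P<1$. Let $X$ count the routes of $\cP_d\setminus W_d$ whose center has threshold below $4f_P$. By (R1), $X$ is a sum of independent indicators with means $4f_P$. By Markov's inequality,
$$
\Pr[X\leq k-1]\leq3^{k-1}\Ex[3^{-X}]=3^{k-1}\prod_{P\in\cP_d\setminus W_d}\Big(1-\frac23\cdot4f_P\Big)\leq3^{k-1}\exp(-2k).
$$
As $3\exp(-2)<1/2$, this is at most $2^{-k}/3\leq1/k^2$.
\end{proof}

\begin{lemma}\label{lem:bill}
The expected bill of Algorithm \ref{alg:round} is at most $\beta\cdot\opt+\Psi^*$.
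\end{lemma}
\begin{proof}
The expected payment in line \ref{ln:first} is at most $\beta\cdot\opt$, and that in line \ref{ln:buy} is $\Psi_1$.

Fix $d\in D'$ and $0\leq t\leq L$. An option $Q\in\cQ_d$ is offered in no round before $t$ with probability
$$
\prod_{t'<t}\ \prod_{o\in T(Q,t')}(1-z_{o,Q})\leq\exp(-tg_Q).
$$
By \eqref{eq:disjoint}, these events are independent for the different options of $d$. They are also independent of the node thresholds. Lemmas \ref{lem:clock} and \ref{lem:first} therefore give
\begin{equation}\label{eq:active}
\Pr[\mbox{$d$ is active at time $t$}]\leq\frac1{k_d^2}\cdot k_d\exp(-t)\leq\frac{\gamma_t}{k_d}.
\end{equation}

Now let $t<L$, $Q\in\cQ_d$, $o\in T(Q,t)$ and $e\in Q$. Line \ref{ln:complete} pays for $e$ on account of $Q$ and $o$ exactly when $d$ is active at time $t$ and $y_{o,e}\leq\theta_o<z_{o,Q}$. By \eqref{eq:disjoint}, the first event does not depend on $\theta_o$. So the expectation of this payment is at most $(\gamma_t/k_d)\,c_e(z_{o,Q}-y_{o,e})^+$. By \eqref{eq:active}, the expected payment for $d$ in line \ref{ln:last} is at most $\gamma_Lp_d/k_d$. These bounds sum to $\Psi_2$.
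\end{proof}

\begin{lemma}\label{lem:derand}
Thresholds for which the bill is at most $\beta\cdot\opt+\Psi^*$ can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
We use the method of conditional expectations. Each threshold is compared only with polynomially many known rationals. These cut $[0,1)$ into intervals, and only the interval containing the threshold matters. We fix the thresholds one by one, each time choosing an interval that minimizes the conditional expectation of the bill. By Lemma \ref{lem:bill}, it remains to compute these conditional expectations.

For lines \ref{ln:first} and \ref{ln:buy}, the payment for an edge depends on at most two thresholds. Each of the polynomially many possible payments in lines \ref{ln:complete} and \ref{ln:last} is made when the following events all occur: $d$ is not settled; fewer than $k_d$ options of $d$ are offered before time $t$; and, for line \ref{ln:complete}, $y_{o,e}\leq\theta_o<z_{o,Q}$. These events depend on disjoint sets of thresholds. Each of the first two says that a sum of indicators is less than $k_d$, and by (R1) and \eqref{eq:disjoint} these indicators again depend on disjoint sets of thresholds. Hence independence is preserved when some thresholds are fixed. The distribution of a sum of independent indicators is computed exactly by dynamic programming.
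\end{proof}

\subsection{Feasibility and Approximation Ratio}

\begin{lemma}\label{lem:feasible}
For every choice of thresholds, the output $F$ of Algorithm \ref{alg:round} is feasible.
\end{lemma}
\begin{proof}
The set $F_0\cup F_1$ satisfies the demands outside $D'$ and the settled demands. Let $d$ be any other demand. If $d$ is active at time $L$, line \ref{ln:last} adds $k_d$ of its options. Otherwise let $t$ be the first time at which $d$ is not active. At least $k_d$ distinct options of $d$ are offered before time $t$, and $d$ is active in all those rounds. So lines \ref{ln:buy} and \ref{ln:complete} put all these options into $F$. In both cases $F$ contains $F_0$ and $k_d$ distinct options of $d$.
\end{proof}

Program \eqref{lp2} is not a relaxation, and its value may exceed $\opt$. The main step is to bound that value.

\begin{lemma}\label{lem:value}
We have $\Psi^*\leq(L+6)\,\opt$. If all costs are $1$, then also
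$$
\Psi^*\leq\big(2\ln(1+|D|/\opt)+8\big)\,\opt.
$$
\end{lemma}
\begin{proof}
Let $F^*$ be an optimal edge set. For each $d\in D'$, choose $k_d$ distinct options of $d$ contained in $F^*$, and give each chosen option $Q$ the {\em mass} $\mu(Q)=1/k_d\leq 1$. The chosen options of one demand have total mass $1$. For an edge $e\in F^*$ and an end $v$ of $e$, let the {\em load} $a(e,v)$ be the total mass of the chosen routes that contain $e$ and have center $v$.

A route that contains $e=uv$ and has center $u$ belongs to a demand with end $v$, and $e$ is its only edge at $v$. Hence, for every node $v$,
\begin{equation}\label{eq:budget}
\sum_{e=uv\in F^*}a(e,u)\leq\Delta,
\end{equation}
where the sum is over the edges of $F^*$ incident with $v$. Let $\alpha(e,v)$ be the least nonnegative integer with $a(e,v)\leq\exp(\alpha(e,v))$. By \eqref{eq:budget}, every load is at most $\Delta$, so $\alpha(e,v)\leq L-2$.

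\smallskip
{\bf Outline.} The routes centered at $v$ need $e=uv$ for $\alpha(e,v)$ rounds. After that, so few of their demands are active that each can pay for $e$ itself. Using star trials at both ends would buy $e$ in $\alpha(e,u)+\alpha(e,v)$ trials, which may be about $2\ln\Delta$. An edge trial serves both ends at once, but the other edge of each route must then be paid for separately. By \eqref{eq:budget}, a node $v$ has few edges with a large load at the far end. So these edges can leave the star at $v$ early, at little expense to the other edges at $v$.

\smallskip
{\bf An integral solution of \eqref{lp2}.} For $e=uv\in F^*$, put
$$
\rho(e)=\big(\alpha(e,u)+\alpha(e,v)-L\big)^+,\qquad s(e,v)=\alpha(e,v)-\rho(e),
$$
and define $s(e,u)$ in the same way. If $\rho(e)>0$, then
\begin{equation}\label{eq:s}
s(e,v)=L-\alpha(e,u)\geq 2\qquad\mbox{and}\qquad\alpha(e,u)>L-\alpha(e,v)\geq2.
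\end{equation}
In particular, $s(e,v)\geq 0$ in all cases. For $e=uv\in F^*$, set $y_{o,e}=1$ for the following trials $o$:
\begin{itemize}
\item the star trials $(u,t)$ with $t<s(e,u)$ and $(v,t)$ with $t<s(e,v)$;
\item for $0\leq j<\rho(e)$, the edge trial of $e$ with stamps $s(e,u)+j$ at $u$ and $s(e,v)+j$ at $v$.
\end{itemize}
Set $g_Q=1$ for every chosen option $Q$. For each chosen $Q$ and each round $t$, we select one trial $o\in T(Q,t)$ and set $z_{o,Q}=1$. If $Q$ has one edge, we select its private trial. Suppose that $Q$ is a route with center $v$. If some $e'\in Q$ has
$$
s(e',v)\leq t<\alpha(e',v),
$$
we take one such $e'$ and select its edge trial with $j=t-s(e',v)$ from the list above. This trial exists since $0\leq j<\rho(e')$, and its stamp at $v$ is $t$. If there is no such $e'$, we select the star trial $(v,t)$. All other variables are $0$. The constraints of \eqref{lp2} hold.

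\smallskip
{\bf Claim 1.} $\Psi_1=\sum_{e=uv\in F^*}c_e\min\{L,\ \alpha(e,u)+\alpha(e,v)\}$.

Indeed, the number of trials $o$ with $y_{o,e}=1$ is
$$
s(e,u)+s(e,v)+\rho(e)=\alpha(e,u)+\alpha(e,v)-\rho(e)=\min\{L,\ \alpha(e,u)+\alpha(e,v)\}.
$$

{\bf Claim 2.} For every node $v$,
$$
\sum_{e=uv\in F^*:\ \rho(e)>0}\exp(-s(e,v))\leq\exp(-1).
$$

For each edge in the sum, \eqref{eq:s} shows that $\alpha(e,u)\geq1$. By the minimality of $\alpha(e,u)$, we have $\exp(\alpha(e,u)-1)<a(e,u)$. Thus
$$
\exp(-s(e,v))=\exp(\alpha(e,u)-L)\leq\exp(1-L)\,a(e,u).
$$
By \eqref{eq:budget}, the sum is at most $\exp(1-L)\Delta\leq\exp(-1)$.

\smallskip
{\bf Claim 3.} $\Psi_2\leq6\,c(F^*)$.

Let $Q$ be a chosen option and $e\in Q$. For $t<L$, say that $e$ is {\em missing} from $(Q,t)$ if the trial $o$ selected for $Q$ and $t$ has $y_{o,e}=0$. Say also that every edge of $Q$ is missing from $(Q,L)$. Let
$$
M(e)=\sum_{(Q,t):\ e\text{ is missing from }(Q,t)}\mu(Q)\exp(-t).
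$$
Since $p_d$ is at most the sum of the costs of the chosen options of $d$, we have $\Psi_2\leq1.01\sum_{e\in F^*}c_eM(e)$. Put $\kappa=\sum_{t\geq0}\exp(-t)<1.582$. We fix $e\in F^*$ and divide the terms of $M(e)$ into three classes.

$(a)$ {\em $Q$ has one edge.} The edge $e$ equals $e_d$ for at most one demand $d$. So these options have total mass at most $1$, and they contribute at most $\kappa$.

$(b)$ {\em $Q$ is a route with center $v$, and $t\geq\alpha(e,v)$.} This class includes all terms of routes with $t=L$. For each of the two ends $v$ of $e$, the contribution is at most $a(e,v)\,\kappa\exp(-\alpha(e,v))\leq\kappa$.

$(c)$ {\em $Q=\{e,e'\}$ is a route with center $v$, and $t<\alpha(e,v)$.} If the star trial had been selected, the selection rule would imply $t<s(e,v)$, and $e$ would not be missing. Nor is $e$ missing when an edge trial of $e$ is selected. So an edge trial of $e'$ was selected, which means that $\rho(e')>0$ and $t\geq s(e',v)$. By (R2), each $e'$ forms at most one chosen route with $e$, and that route has mass at most $1$. By Claim 2, for each of the two ends $v$ of $e$, the contribution is at most
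$$
\sum_{e'\in F^*\text{ incident with }v:\ \rho(e')>0}\kappa\exp(-s(e',v))\leq\kappa\exp(-1).
$$

Altogether $M(e)\leq\kappa\,(3+2\exp(-1))<5.92$. Since $1.01\cdot5.92<6$, Claim 3 follows.

\smallskip
{\bf The two bounds.} Claims 1 and 3 give $\Psi^*\leq(L+6)\,\opt$.

Now let all costs be $1$. There are $2\,\opt$ pairs $(e,v)$ with $e\in F^*$ and $v$ an end of $e$. Each chosen route is counted in two loads, so the loads sum to at most $2|D|$. Moreover, $\alpha(e,v)\leq1+\ln(1+a(e,v))$. By Claim 1 and the concavity of the logarithm,
$$
\Psi_1\leq\sum_{(e,v)}\alpha(e,v)\leq2\,\opt\,\big(1+\ln(1+|D|/\opt)\big).
$$
Adding the bound of Claim 3 completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Algorithm \ref{alg:main} runs in deterministic polynomial time and outputs a feasible edge set $F$ with
$$
c(F)\leq(\ln\Delta+9)\,\opt\quad\mbox{if $r=0$},\qquad c(F)\leq(\ln\Delta+17)\,\opt\quad\mbox{for every $r$}.
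$$
If $D=E$, all costs are $1$, and $G$ has no isolated node, then also
$$
|F|\leq\big(2\ln(1+2m/n)+16\big)\,\opt\quad\mbox{for every $r$}.
$$
\end{theorem}
\begin{proof}
Both linear programs have polynomial size. By Lemmas \ref{lem:derand} and \ref{lem:feasible}, the algorithm finds, in polynomial time, a feasible $F$ with $c(F)\leq\beta\cdot\opt+\Psi^*$. The first two bounds follow from Lemma \ref{lem:value} and $L<\ln\Delta+3$. In the last case, every node is an end of a demand, and is therefore incident with an edge of any feasible set. So $\opt\geq n/2$, and the second part of Lemma \ref{lem:value} gives the bound.
\end{proof}

\subsection{A Matching Lower Bound}

The reduction below follows the approach of Kortsarz \cite{Kortsarz}, in which many nodes must each solve the same set cover instance. To preserve the leading constant, we keep the number of nodes linear and the number of auxiliary spanner edges negligible.

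\begin{theorem}\label{thm:hard}
Fix an integer $r\geq0$ and $0<\varepsilon<1$. Unless {\rm P${}={}$NP}, no polynomial-time algorithm approximates the minimum $r$-fault-tolerant 2-spanner within $(1-\varepsilon)\ln n$ for all large $n$, even when $G$ is undirected, $D=E$, and all costs are $1$.
\end{theorem}
\begin{proof}
Take a set cover instance with ground set $U$, family $\cS$ and optimal value $\tau$. Let $N=|U|+|\cS|$, and assume $N\geq r+2$. The nodes of $G$ are the members of $U$ and $\cS$, a set $A$ of $N$ new nodes, two nodes $h_1,h_2$, and a set $Y$ of $r$ nodes. So $n=2N+2+r\leq3N$. Join each set to its elements, each node of $A\cup\{h_1\}$ to all of $U\cup\cS$, the node $h_2$ to all of $A\cup\cS$, and each node of $Y$ to all other nodes.

\smallskip
{\bf Claim 1.} $\opt\leq N(\tau+4+3r)$.

Let $\mathcal C$ be an optimal cover. Take all edges between $A$ and $\mathcal C$, one edge from each element to a set of $\mathcal C$ containing it, and all edges incident with $\{h_1,h_2\}\cup Y$. These are at most $N\tau+N+3N+rn\leq N(\tau+4+3r)$ edges. Each omitted edge has $r$ routes through $Y$, and it has one more. An edge between $\cS$ and $U$ has a route through $h_1$, an edge between $A$ and $\cS$ has one through $h_2$, and an edge between $A$ and $U$ has one through a set of $\mathcal C$.

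\smallskip
{\bf Claim 2.} From any feasible $F$, a cover of size at most $|F|/N$ can be found in polynomial time.

Choose $a\in A$ with at most $|F|/N$ edges of $F$ going to $U\cup\cS$. For $u\in U$, the only common neighbors of $a$ and $u$ outside $Y$ are the sets containing $u$. Since $F$ satisfies the demand $(a,u)$ and $|Y|=r$, either $au\in F$, or $aS\in F$ for some set $S$ containing $u$. Take all sets $S$ with $aS\in F$, and one set containing $u$ for each $u$ with $au\in F$. These sets form the required cover.

\smallskip
Suppose that an algorithm with ratio $(1-\varepsilon)\ln n$ exists. By exhaustive search, we find an optimal cover in polynomial time if $\tau\leq(8+6r)/\varepsilon$. Otherwise $\tau+4+3r\leq(1+\varepsilon/2)\tau$, and the two claims give a cover of size at most
$$
(1-\varepsilon)(1+\varepsilon/2)\ln(3N)\cdot\tau\leq(1-\varepsilon/4)\ln N\cdot\tau
$$
for all large $N$. By Lemma \ref{lem:sc}, this implies P${}={}$NP.
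\end{proof}

\section{Conclusion and Discussion}

Stretch two is a special case among spanner problems. For every fixed stretch $k\geq3$, polylogarithmic ratios are impossible under a standard complexity assumption \cite{DKR}, and the general algorithm of Berman et al. \cite{BBMRY} has ratio $O(\sqrt n\log n)$. For stretch two, the greedy method of \cite{KP} was extended to costs in \cite{Kortsarz}, to the directed and client-server versions in \cite{EP}, and to distributed computation in \cite{CD}. Rounding with one threshold per node comes from \cite{DKdir}. It was combined in \cite{DKft} with the knapsack-cover inequalities of Carr et al. \cite{CFLP} to remove the dependence on $r$.

We have shown that, for every fixed $r$, the best polynomial-time ratio for $r$-fault-tolerant 2-spanners has leading term $\ln n$ unless P${}={}$NP, with or without costs. Our first program and our star trials use the rounding of \cite{DKdir,DKft}. Paying separately for what a random experiment has missed is the alteration method, used for covering problems by Srinivasan \cite{Srinivasan}. These tools are enough for the ratios $O(\log\Delta)$ and $O(\log(2+m/n))$ with faults.

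The leading constant required two more ideas. The first is that an edge with a large load at both ends should be bought once for both. Inequality \eqref{eq:budget} shows that it can leave its two stars early enough to be bought at most $L$ times in total. The second is needed because the edge may leave its two stars in different rounds, and the algorithm does not know the loads. The two stamps of an edge trial allow its ends to use it in different rounds, and program \eqref{lp2} optimizes over all such schedules at once.

Two questions remain. Theorem \ref{thm:hard} excludes a ratio of $(1-\varepsilon)\ln\Delta$ on general graphs, but its instances have unbounded degree, and we do not know the best ratio when $\Delta$ is a large constant. We also do not know whether the factor $2$ in our bound in terms of $m/n$ is necessary.

\end{document}
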